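\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lfs}{\mathrm{lfs}}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\eps}{\varepsilon}

\title{The Tight Sampling Bound for the Crust of\\ Amenta, Bern, and Eppstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amenta, Bern, and Eppstein proved in 1998 that the crust of an $\eps$-sample of a smooth planar curve is the correct polygonal reconstruction if $\eps<0.252$. We determine the exact range of validity of their algorithm. Let $\eps_*=0.4395\ldots$ be the root in $(0,1)$ of $\eps^8-10\eps^6+36\eps^4-48\eps^2+8$.
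\begin{itemize}
\item If $\eps<\eps_*$, the crust of every $\eps$-sample is correct.
\item If $\eps>\eps_*$, there is an $\eps$-sample whose crust has a spurious edge. The curve can be chosen connected.
\item The same threshold holds for the one-step variant of Gold and Snoeyink.
\end{itemize}
The proof treats the four pieces of curve that leave the endpoints of a spurious edge simultaneously. It shows that the worst case is a pair of congruent circles.
\end{abstract}

\section{Introduction}

How sparsely may a curve be sampled if we are still to connect the dots correctly? And how far can we trust the classical algorithm for doing so?

Amenta, Bern, and Eppstein \cite{ABE} gave these questions the form in which they have been studied ever since. They call a finite subset $P$ of a curve an \emph{$\eps$-sample} if the distance from each point of the curve to $P$ is at most $\eps$ times its distance to the medial axis. Their algorithm adds the Voronoi vertices of $P$ to $P$, computes a Delaunay triangulation of the enlarged set, and keeps the edges with both endpoints in $P$. The resulting graph is the \emph{crust}. They showed that for $\eps<0.252$ it joins exactly the pairs of samples that are adjacent along the curve.

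The sampling condition and the idea of filtering by Voronoi vertices became the basis of a large literature on curve and surface reconstruction. Larger values of $\eps$ were obtained by designing new algorithms. To our knowledge, the largest value that the crust itself tolerates has not been determined. In this article we determine it.

\section{State-of-the-art}

\subsection{The crust}

The analysis in \cite{ABE} has two parts. The crust contains all correct edges for $\eps<0.40$, and no other edges for $\eps<0.252$. Gold and Snoeyink \cite{GS} replaced the second Delaunay triangulation by a local in-circle test on each Voronoi edge. Up to ties, this test keeps the edge $st$ if the dual Voronoi edge subtends at least a right angle at $s$. We call the resulting graph the \emph{local crust}. We recall the value $0.42$ being quoted in connection with this variant, but have not been able to consult a proof. Our bound exceeds that value as well.

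\subsection{Other algorithms}

Dey and Kumar \cite{DK} reached $\eps<1/3$ with the nearest neighbour crust. Ohrhallinger, Mitchell, and Wimmer \cite{OMW} reached $\eps<0.47$, and Bjerkevik \cite{B} reached $\eps=0.66$. Bjerkevik also showed that no algorithm is correct on all $0.72$-samples. These results leave the threshold of the crust undetermined, and none of them comes with a matching bound for the algorithm concerned.

\subsection{Empty tangent discs}

Our local tools are known. By a result of Federer \cite{F}, a disc tangent to the curve stays empty while its centre moves along the normal, at least until the centre meets the medial axis. Khoury and Shewchuk \cite[Lemma 5]{KS} applied this to the chord that a normal line cuts out of a ball avoiding the medial axis; see also \cite[Lemma 3.2]{K}. Lemmas~\ref{lem:branch} and~\ref{lem:arc} below are versions of lemmas of Bjerkevik \cite[Section 3]{B}. In particular, the empty disc of Lemma~\ref{lem:branch}(iii) appears in his analysis of nearest neighbours. We include the short proofs.

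\section{Contribution}

Throughout, $\Gamma\subset\R^2$ is a compact one-dimensional $C^1$ submanifold without boundary and of positive reach. Every finite disjoint union of simple closed $C^2$ curves qualifies. The \emph{medial axis} $\ax(\Gamma)$ is the closure of the set of points with more than one nearest point on $\Gamma$. For $p\in\Gamma$ we put $\lfs(p)=d(p,\ax(\Gamma))$. A finite set $P\subset\Gamma$ is an $\eps$-sample if
\[
d(p,P)\le\eps\,\lfs(p)\qquad\text{for all }p\in\Gamma .
\]
The samples cut $\Gamma$ into \emph{arcs}, and two samples are \emph{adjacent} if they are the endpoints of an arc. Let $V$ be the set of Voronoi vertices of $P$. The crust is \emph{correct} if, in every Delaunay triangulation of $P\cup V$, the edges between samples are exactly the adjacent pairs.

Put $\theta=2\arcsin(\eps/2)$, and let $\eps_*$ be the unique value of $\eps\in(0,1)$ for which
\begin{equation}\label{eq:threshold}
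\sin\theta\,(1+\cos\theta)=\cos^2\theta .
\end{equation}
The left side is smaller for $\eps<\eps_*$ and larger for $\eps>\eps_*$. Squaring and substituting $\cos\theta=1-\eps^2/2$ gives the polynomial of the abstract. One checks that $0.439<\eps_*<0.44$.

\begin{theorem}\label{thm:main}
The crust is correct for every $\eps$-sample of every curve $\Gamma$ if and only if $\eps<\eps_*$. The same holds for the local crust, and for connected curves.
\end{theorem}

At $\eps=\eps_*$ our example fails through a tie between Delaunay triangulations. For $\eps>\eps_*$ its spurious edge belongs to every Delaunay triangulation.

The theorem concerns the crust. It does not raise the best guarantee over all algorithms, which is $0.66$ \cite{B}. It does show that the crust tolerates more than the bound proved in \cite{DK} for the nearest neighbour crust. It also shows that the algorithms of \cite{OMW} and \cite{B} are strictly stronger than the crust, and not merely better analysed.

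The main work is to exclude spurious edges. A spurious edge $st$ comes with two orthogonal circles through $s$ and $t$ that enclose no samples. Each circle forces the two pieces of curve on its side of $st$ to lean away from each other by an amount, possibly negative, that we determine (Theorem~\ref{thm:geometric}). Since $\Gamma$ has tangents at $s$ and $t$, the amounts on the two sides must cancel. For $\eps<\eps_*$ they cannot (Proposition~\ref{prop:exclude}).

\section{Results for curves in the plane}

\subsection{Setting}\label{sec:setting}

We write $B(x,r)$ for a closed disc and $B^\circ(x,r)$ for its interior. An open disc is \emph{empty} if it is disjoint from $\Gamma$. The closest point projection onto $\Gamma$ is denoted by $\pi$. It is continuous off $\ax(\Gamma)$. Angles that occur as factors or exponents are measured in radians.

A sample for some parameter is also a sample for every larger one. Except in Section~\ref{sec:tight}, we may therefore work under the following assumption.

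\begin{tcolorbox}
\begin{assumption}\label{ass}
We have $0.439<\eps<0.44$, and $P$ is an $\eps'$-sample of $\Gamma$ for some $\eps'<\eps$. Thus, for each $p\in\Gamma$, the closed \emph{feature disc}
\[
F_p=B\bigl(p,\,d(p,P)/\eps\bigr)
\]
is disjoint from $\ax(\Gamma)$.
\end{assumption}
\end{tcolorbox}

We use the constants
\[
\beta=\arcsin(\eps/2),\qquad \theta=2\beta,\qquad \kappa=2\cos\beta-1,\qquad \mu=2\sin(\beta/2).
\]
They satisfy $\sin\theta=\eps\cos\beta$ and
\begin{equation}\label{eq:numbers}
\begin{gathered}
12.6^\circ<\beta<12.8^\circ,\qquad 0.428<\sin\theta<0.43,\qquad \cos\theta>0.903,\\
1-\kappa^2<0.096,\qquad \mu<0.222 .
\end{gathered}
\end{equation}

\paragraph{Branches.}
Every component of $\Gamma$ contains at least two samples (Appendix~\ref{app:basic}). Consider an arc from a sample $s$ to a sample $a$, and let $q$ be its first point that is equidistant from $s$ and $a$. The part of the arc from $s$ to $q$, without $s$, is a \emph{branch} at $s$. The \emph{tangent} of the branch is the unit tangent vector at $s$ that points into it. Each sample has two branches, and their tangents are opposite.

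\begin{lemma}\label{lem:branch}
Let $p$ be a point of the branch just described, and put $R=|p-s|/\eps$. Then $F_p=B(p,R)$, and the following hold.
\begin{enumerate}
\item[(i)] The angle between $p-s$ and the tangent of the branch is at most $\beta$.
\item[(ii)] The vectors $s-q$ and $a-q$ lie within angle $\beta$ of the two opposite tangent directions at $q$. Hence the angle $\delta$ between $q-s$ and $a-s$ is at most $\beta$, and $|a-s|=2|q-s|\cos\delta$.
\item[(iii)] If $|z-s|=|z-p|=R$, then $B^\circ(z,\kappa R)$ is empty.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:basic}.

\paragraph{Tilts and pivots.}
Fix $\alpha\in(0^\circ,90^\circ)$. In the rest of this subsection and in the next, we consider the following situation:
\begin{equation}\label{eq:config}
\parbox{0.82\textwidth}{The samples $s=(-1,0)$ and $t=(1,0)$ are not adjacent. Both are nearest samples of every point of the segment from $(0,0)$ to $(0,\tan\alpha)$.}
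\end{equation}
At each of $s$ and $t$ we choose an \emph{upper branch}, that is, a branch whose tangent has non-negative second coordinate. Its tangent makes an angle $90^\circ+\tau$ with the direction to the other sample. We call $\tau\in[-90^\circ,90^\circ]$ the \emph{tilt} of the branch. A branch with positive tilt leans away from the other sample.

Consider the upper branch at $s$, with tilt $\tau$. The definitions at $t$ are the mirror images of those that follow. For a point $p$ of the branch, let $\chi$ be the polar angle of $p-s$, taken within $\beta$ of $90^\circ+\tau$. Define
\[
R=|p-s|/\eps,\qquad \varphi=\chi+\beta-90^\circ,\qquad z=s+R(\cos\varphi,\sin\varphi).
\]
Then $\tau\le\varphi\le\tau+\theta$. The point $z$ is at distance $R$ from both $s$ and $p$, so Lemma~\ref{lem:branch}(iii) applies to it. Finally, put
\[
L=\frac{1}{\cos\alpha\,\sin\theta},\qquad \omega=\alpha-\varphi .
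\]
We call $p$ a \emph{pivot} if $R=L\sin\omega$.

\begin{lemma}\label{lem:pivot}
Assume \eqref{eq:config} and $\tau+\theta<\alpha$. Then the upper branch at $s$ contains a pivot, and every pivot has the following properties.
\begin{enumerate}
\item[(a)] $R<3.58$ and $\varphi>-41^\circ$.
\item[(b)] $R\cos\varphi\le 1+0.024R^2$.
\item[(c)] $\cot\omega=\dfrac{1}{R\cos\varphi\,\sin\theta}+\tan\varphi>0.9$. In particular $0^\circ<\omega<90^\circ$.
\item[(d)] The open disc of radius $L\sin(\alpha-\tau-\theta)$ that is tangent to $\Gamma$ at $s$, with centre in the direction of polar angle $180^\circ+\tau$, is empty.
\item[(e)] $R\cos\tau\le1.25$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:pivot}.

\paragraph{The critical angle.}
Define
\[
A(\varphi)=\tan\varphi+\frac{\sin\theta}{\cos^2\varphi}=\frac{\sin2\varphi+2\sin\theta}{1+\cos2\varphi}.
\]
As a function of $\tan\varphi$, this is a quadratic polynomial. It increases on $[-45^\circ,90^\circ)$ and tends to infinity, and $A(-30^\circ)<0$. So there is a unique $\bar\varphi=\bar\varphi(\alpha)\in(-30^\circ,90^\circ)$ with $A(\bar\varphi)=\tan\alpha$. We have $\bar\varphi<\alpha$, and the defining equation can be rewritten in the two forms
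\begin{equation}\label{eq:phibar}
L\sin(\alpha-\bar\varphi)\cos\bar\varphi=1,\qquad \cot(\alpha-\bar\varphi)=\frac1{\sin\theta}+\tan\bar\varphi .
\end{equation}
By the first form, $\bar\varphi$ is the value of $\varphi$ at which the point $z$ of a pivot reaches the bisector of $s$ and $t$. By the second, $\cot(\alpha-\bar\varphi)>\sqrt3$, so that
\begin{equation}\label{eq:half}
\sin(\alpha-\bar\varphi)<\tfrac12 .
\end{equation}

\subsection{The geometric argument}

The next theorem bounds the sum of the two tilts from below. If the bound fails, the branch with the smaller tilt creates an empty disc that the other branch is forced to enter.

\begin{theorem}\label{thm:geometric}
In situation \eqref{eq:config}, the tilts $\tau_s$ and $\tau_t$ of the upper branches satisfy
\[
\tau_s+\tau_t\ \ge\ 2\bigl(\bar\varphi(\alpha)-\theta\bigr).
\]
\end{theorem}

\begin{proof}
Suppose not. By symmetry we may assume $\tau_s\le\tau_t$. Then $\tau_s+\theta<\bar\varphi<\alpha$, so the upper branch at $s$ has a pivot. Let $R,\varphi,\omega,z$ belong to this pivot, and put
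\[
\Delta=\bar\varphi-\varphi .
\]
Since $\varphi\le\tau_s+\theta$, we have $0<\Delta<\omega$. As $\omega<90^\circ$, equation \eqref{eq:phibar} gives
\begin{equation}\label{eq:Rbig}
R=L\sin\omega>L\sin(\alpha-\bar\varphi)=1/\cos\bar\varphi .
\end{equation}
We will find a point of $\Gamma$ in the empty disc $B^\circ(z,\kappa R)$.

\medskip\noindent\emph{Step 1: the size of the pivot.}
We first show that $\varphi<41^\circ$. If $\tau_s<0$, then $\varphi<\theta<41^\circ$. If $\tau_s\ge0$, then $0\le\tau_s<\bar\varphi-\theta$. In this case Lemma~\ref{lem:pivot}(e) and \eqref{eq:Rbig} give
\[
1.25\ \ge\ R\cos\tau_s\ \ge\ \frac{\cos(\bar\varphi-\theta)}{\cos\bar\varphi}=\cos\theta+\sin\theta\tan\bar\varphi .
\]
Hence $\tan\bar\varphi<0.82$, and $\varphi<\bar\varphi<41^\circ$.

With Lemma~\ref{lem:pivot}(a) we obtain $\cos\varphi>0.754$. Part (b) now reads $0.024R^2-0.754R+1\ge0$. The roots of this quadratic are $1.387\ldots$ and $30.0\ldots$, and $R<3.58$. Therefore
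\begin{equation}\label{eq:R}
R<1.39 .
\end{equation}
Using (b) again, $R\cos\varphi<1.047$. By (c),
\[
\cot\omega>\frac1{1.047\cdot0.43}-0.87>1.35,\qquad\text{so}\qquad\omega<36.6^\circ .
\]
By \eqref{eq:Rbig} and \eqref{eq:R} we have $\bar\varphi<45^\circ$. Consequently $-45^\circ<\omega-\bar\varphi<66.6^\circ$, and $\cos(\omega-\bar\varphi)>0.397$.

\medskip\noindent\emph{Step 2: the point $z$ lies beyond the bisector.}
Let $X=R\cos\varphi-1$ be the first coordinate of $z$. By \eqref{eq:phibar},
\[
X=L\bigl(\sin(\alpha-\varphi)\cos\varphi-\sin(\alpha-\bar\varphi)\cos\bar\varphi\bigr)
=L\sin\Delta\,\cos(\omega-\bar\varphi).
\]
Since $\Delta<36.6^\circ$, we have $\sin\Delta>0.933\,\Delta$. Thus
\begin{equation}\label{eq:X}
X>0.37\,L\Delta .
\end{equation}

\medskip\noindent\emph{Step 3: a point of the curve near $t$.}
Put $\varphi'=\bar\varphi+\Delta$. Our hypothesis gives
\[
\tau_t+\theta<2\bar\varphi-(\tau_s+\theta)\le2\bar\varphi-\varphi=\varphi' .
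\]
Let $R'=L\sin(\alpha-\varphi')$ if $\varphi'<\alpha$, and $R'=0$ otherwise. Put $k=\mu R'$. In both cases $\varphi'-\varphi=2\Delta$ and \eqref{eq:half} yield
\begin{equation}\label{eq:Rprime}
0\le R-R'\le2L\Delta,\qquad R'<L/2,\qquad k<0.222\cdot1.39<0.309 .
\end{equation}
We claim that $\Gamma$ contains a point $y=t+k(-\cos\eta,\sin\eta)$ with
\begin{equation}\label{eq:eta}
\cos(\eta-\varphi)\ \ge\ \sin(3\beta/2)-2\Delta .
\end{equation}
If $R'=0$, take $y=t$ and $\eta=\varphi$.

Otherwise $\tau_t+\theta<\alpha$, and Lemma~\ref{lem:pivot} applies at $t$. A pivot of the upper branch at $t$ is at distance at least $\eps L\sin(\alpha-\tau_t-\theta)\ge\eps R'>k$ from $t$. So this branch contains a point $y$ with $|y-t|=k$. By Lemma~\ref{lem:branch}(i), its angle $\eta$ is within $\beta$ of $90^\circ+\tau_t$. In particular $\eta\ge-\beta$.

The point $y$ avoids the disc of Lemma~\ref{lem:pivot}(d), whose radius is at least $R'$. Hence
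\[
\sin(\eta-90^\circ-\tau_t)\le\frac{k}{2R'}=\sin(\beta/2),
\]
so that $\eta\le90^\circ+\tau_t+\beta/2<90^\circ+\varphi'-3\beta/2$. Altogether,
\[
-54^\circ<\eta-\varphi<90^\circ-3\beta/2+2\Delta .
\]
The right end of this range lies between $54^\circ$ and $180^\circ$. Therefore $\cos(\eta-\varphi)\ge\sin(3\beta/2-2\Delta)$, which implies \eqref{eq:eta}.

\medskip\noindent\emph{Step 4: the contradiction.}
We have $z-t=(2X-R\cos\varphi,\,R\sin\varphi)$ and $|z-t|^2=R^2-4X$. So
\[
|z-y|^2=R^2-4X+k^2-2kR\cos(\eta-\varphi)+4kX\cos\eta .
\]
By \eqref{eq:eta},
\[
|z-y|^2-\kappa^2R^2\le-4X(1-k)+\Bigl[(1-\kappa^2)R^2-2kR\sin(3\beta/2)+k^2\Bigr]+4kR\Delta .
\]
Both $2\mu\sin(3\beta/2)$ and $1-\kappa^2+\mu^2$ are equal to $2(\cos\beta-\cos2\beta)$. The bracket therefore factors as
\[
(R-R')\bigl((1-\kappa^2)R-\mu^2R'\bigr).
\]
We now use \eqref{eq:numbers}, \eqref{eq:R}, \eqref{eq:X}, and \eqref{eq:Rprime}. The bracket is at most $2\cdot0.096\cdot1.39\,L\Delta<0.27\,L\Delta$. The last term is at most $2\cdot0.222\cdot1.39\,L\Delta<0.62\,L\Delta$. Finally, $4X(1-k)>4\cdot0.37\cdot0.691\,L\Delta>1.02\,L\Delta$.

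Since $\Delta>0$, we conclude that $|z-y|<\kappa R$. This contradicts Lemma~\ref{lem:branch}(iii).
\end{proof}

\subsection{Bounds on the sampling parameter}

We apply Theorem~\ref{thm:geometric} on both sides of a spurious edge. This is the only place where the inequality $\eps<\eps_*$ is needed.

\begin{proposition}\label{prop:exclude}
Let Assumption~\ref{ass} hold with $\eps<\eps_*$. Suppose that two distinct samples $s,t$ are both nearest samples of two points $v_1,v_2$ with $\angle v_1sv_2=90^\circ$. Then $s$ and $t$ are adjacent.
\end{proposition}

\begin{proof}
Suppose not. After a similarity, $s=(-1,0)$, $t=(1,0)$, $v_1=(0,\tan\alpha_1)$, and $v_2=(0,-\tan\alpha_2)$, where $\alpha_1,\alpha_2>0$ and $\alpha_1+\alpha_2=90^\circ$. Voronoi cells are convex. So \eqref{eq:config} holds for $\alpha_1$, and also for $\alpha_2$ after reflection in the line $st$.

Choose upper branches at $s$ and $t$. The two remaining branches become upper branches after the reflection, with the opposite tilts. Adding the two instances of Theorem~\ref{thm:geometric} gives
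\[
\bar\varphi(\alpha_1)+\bar\varphi(\alpha_2)\le2\theta .
\]
Write $\bar\varphi(\alpha_1)=\theta+\xi$. Then $\bar\varphi(\alpha_2)\le\theta-\xi<2\theta+30^\circ<90^\circ$. Since $A$ is increasing,
\begin{equation}\label{eq:product}
1=\tan\alpha_1\tan\alpha_2\le A(\theta+\xi)\,A(\theta-\xi).
\end{equation}
By the second formula for $A$, the right side is a fraction with numerator and denominator
\begin{align*}
N&=\sin^22\theta-\sin^22\xi+4\sin\theta\sin2\theta\cos2\xi+4\sin^2\theta,\\
D&=(\cos2\theta+\cos2\xi)^2>0 .
\end{align*}
The terms that are quadratic in $\cos2\xi$ cancel in the difference:
\[
N-D=(4\sin\theta\sin2\theta-2\cos2\theta)\cos2\xi+4\sin^2\theta-2\cos^22\theta .
\]
By \eqref{eq:numbers}, $4\sin\theta\sin2\theta>1.32$ and $2\cos2\theta<1.27$. So $N-D$ is largest at $\xi=0$. There it is negative, because
\[
A(\theta)=\frac{\sin\theta\,(1+\cos\theta)}{\cos^2\theta}<1\qquad\text{for }\eps<\eps_* .
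\]
Thus $N<D$, which contradicts \eqref{eq:product}.
\end{proof}

The correct edges are present with room to spare.

\begin{proposition}\label{prop:include}
Let Assumption~\ref{ass} hold, and let $s$ and $a$ be adjacent samples. Then some closed disc has $s$ and $a$ on its boundary and contains no other point of $P\cup V$.
\end{proposition}

The proof is in Appendix~\ref{app:include}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
Let $P$ be an $\eps'$-sample with $\eps'<\eps_*$. Choose $\eps$ with $\max(\eps',0.439)<\eps<\eps_*$. By Proposition~\ref{prop:include}, every adjacent pair is an edge of every Delaunay triangulation of $P\cup V$.

Conversely, let $st$ be an edge between samples in some Delaunay triangulation of $P\cup V$. Some open disc has $s$ and $t$ on its boundary and contains no point of $P\cup V$. Its centre lies on the Voronoi edge of $s$ and $t$ in the diagram of $P$. The endpoints of this Voronoi edge belong to $V$. Hence the edge contains the whole diameter $v_1v_2$ of the disc that lies on the bisector. By Thales' theorem $\angle v_1sv_2=90^\circ$, so $st$ belongs to the local crust.

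By Proposition~\ref{prop:exclude}, every edge of the local crust joins adjacent samples. So the crust, the local crust, and the graph of adjacent pairs coincide.
\end{proof}

\subsection{Tightness of the bound on the sampling parameter}\label{sec:tight}

The following proposition, with the remark after it, completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:tight}
For every $\eps\ge\eps_*$ there is an $\eps$-sample of a pair of circles with two non-adjacent samples that are joined in the local crust and in some Delaunay triangulation of $P\cup V$. If $\eps>\eps_*$, they are joined in every such triangulation.
\end{proposition}

\begin{proof}
We may assume $\eps\le0.44$. As before, let $\theta=2\arcsin(\eps/2)$, and put $\varrho=1/\cos\theta$. Let $\Gamma$ consist of the two circles of radius $\varrho$ centred at $c_\pm=(\pm(1+\varrho),0)$. They pass through $s=(-1,0)$ and $t=(1,0)$. The medial axis consists of $c_-$, $c_+$, and the vertical axis.

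Parametrize the left circle by the angle $\vartheta\in[-180^\circ,180^\circ]$ at $c_-$, measured from $s$. The point with parameter $\vartheta$ is at distance $\varrho(\cos\theta+1-\cos\vartheta)$ from the vertical axis. So its local feature size is this distance if $|\vartheta|\le\theta$, and $\varrho$ otherwise.

We place samples at $\vartheta=0$ and $\vartheta=\pm2\theta$. On the arc $|\vartheta|>2\theta$ we add samples so that all angular gaps are at most $2\theta$. The right circle is sampled symmetrically.

This is an $\eps$-sample. A point with $|\vartheta|\ge\theta$ is within distance $2\varrho\sin(\theta/2)=\eps\varrho$ of a sample. For a point $p$ with $|\vartheta|\le\theta$, put $u=2\sin(|\vartheta|/2)\le\eps$. Then
\[
\eps\,\lfs(p)-|p-s|=\varrho\Bigl(\eps\bigl(1-\tfrac{\eps^2}2+\tfrac{u^2}2\bigr)-u\Bigr)
=\varrho\,(\eps-u)\Bigl(1-\tfrac{\eps(\eps+u)}2\Bigr)\ge0 .
\]

The only Voronoi vertices off the vertical axis are $c_-$ and $c_+$. The nearest samples of a point $(0,w)$ are exactly $s$ and $t$ as long as
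\[
|w|<(1+\varrho)\tan\theta=\frac{\sin\theta\,(1+\cos\theta)}{\cos^2\theta}.
\]
The right side is at least $1$ for $\eps\ge\eps_*$. So the Voronoi edge of $s$ and $t$ contains $(0,\pm1)$, and the open unit disc contains no point of $P\cup V$. If $\eps>\eps_*$, the closed unit disc contains only $s$ and $t$.
\end{proof}

\begin{remark}
The example can be made connected. Take a large stadium curve with one straight side on the horizontal axis, centred at the origin, and remove the open segment between $c_-$ and $c_+$. Let $\Gamma$ be the boundary of the $\varrho$-neighbourhood of what remains. This is a simple closed $C^{1,1}$ curve that contains the half circles $|\vartheta|\le90^\circ$ of the example.

On these half circles the local feature size is unchanged. We sample them as before, and sample the rest of $\Gamma$ densely. The nearest samples of any point of the closed unit disc lie on the half circles, so the argument above applies.
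\end{remark}

\section{Future work}

We end with two questions that our result leaves open.

First, the exact thresholds of the $\beta$-skeleton \cite{ABE} and of the nearest neighbour crust \cite{DK} are, as far as we know, undetermined. For the $\beta$-skeleton, spurious edges are again governed by two circles through a pair of samples, so an analogue of Theorem~\ref{thm:geometric} should be useful. The presence of the correct edges appears to be more delicate than it is for the crust.

Second, Theorem~\ref{thm:geometric} uses the fact that a chord has two sides in the plane. We do not know a sharp counterpart for Voronoi filtering of surfaces in $\R^3$.

\appendix
\section{The technical statements and proofs}

Assumption~\ref{ass} is in force throughout this appendix.

\subsection{Tangent discs, arcs, and branches}\label{app:basic}

We quote one result, from \cite[Theorem 4.8 (6) and (12)]{F}. Let $n$ be a unit normal of $\Gamma$ at $y$. Then $\sup\{r:\pi(y+rn)=y\}$ is positive. If this supremum $r_0$ is finite, then $y+r_0n\in\ax(\Gamma)$. Consequently, if the segment from $y$ to $y+rn$ misses $\ax(\Gamma)$, then $B^\circ(y+rn,r)$ is empty.

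\begin{lemma}\label{lem:tangent}
Let $p\in\Gamma$, and let $B(p,R)$ be disjoint from $\ax(\Gamma)$.
\begin{enumerate}
\item[(i)] For every $u\in\Gamma\setminus\{p\}$, the sine of the angle between $u-p$ and the tangent line at $p$ is at most $|u-p|/(2R)$.
\item[(ii)] Let $y\in\Gamma$ with $0<h=|y-p|<R$. Let $n$ be a unit normal at $y$, and write $\langle p-y,n\rangle=h\sin\psi$. Then $B^\circ(y+rn,r)$ is empty for
\[
r=h\sin\psi+\sqrt{R^2-h^2\cos^2\psi}.
\]
Moreover, $r\ge(R^2-h^2)/R$ and $|\sin\psi|\le h/(2R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both open discs of radius $R$ tangent to $\Gamma$ at $p$ are empty. This gives (i).

In (ii), the point $y+rn$ is where the normal ray leaves $B(p,R)$, so the stated disc is empty. Since it does not contain $p$, we have $r\le R$. The radius $\tilde r$ that belongs to $-n$ also satisfies $\tilde r\le R$. Furthermore, $r\tilde r=R^2-h^2$ and $r-\tilde r=2h\sin\psi$. So $r$ and $\tilde r$ both lie in $[R-h^2/R,\,R]$, and the remaining claims follow.
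\end{proof}

\begin{lemma}\label{lem:arc}
Let $u\in\Gamma$, and let the segment $xu$ be disjoint from $\ax(\Gamma)$. Then $\pi$ maps this segment to a path in $\Gamma$ from $\pi(x)$ to $u$, all of whose points other than $u$ lie in $B^\circ(x,|x-u|)$.

In particular, if $u$ is a nearest sample of $x$, then either $\pi(x)=u$, or $\pi(x)$ is an interior point of an arc with endpoint $u$. In the second case the path covers the part of this arc between $\pi(x)$ and $u$.
\end{lemma}

\begin{proof}
Let $x'$ lie on the segment, and suppose $y=\pi(x')\ne u$. Nearest points are unique off the medial axis, so
\[
|x-y|\le|x-x'|+|x'-y|<|x-x'|+|x'-u|=|x-u| .
\]
If $u$ is a nearest sample of $x$, the path therefore meets no other sample.
\end{proof}

We may apply Lemma~\ref{lem:arc} to any $x=p\in\Gamma$ and any nearest sample of $p$, because the segment between them lies in $F_p$. So every component of $\Gamma$ contains a sample, and the nearest samples of an interior point of an arc are endpoints of that arc.

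Suppose that a component contained only one sample $s$. Let $p$ be a point of this component farthest from $s$. Then $s-p$ is normal to $\Gamma$ at $p$. This contradicts Lemma~\ref{lem:tangent}(i) for the disc $F_p$. Hence each component has at least two samples, and each arc has two distinct endpoints.

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
On the branch, $s$ is at least as close as $a$. So $d(p,P)=|p-s|$ and $F_p=B(p,R)$.

(i) By Lemma~\ref{lem:tangent}(ii) with $y=s$, the angle between $p-s$ and the tangent line at $s$ is at most $\beta$. By continuity in $p$, the vector $p-s$ stays within $\beta$ of the tangent of the branch, and not of its opposite.

(ii) Put $H=|q-s|$. By Lemma~\ref{lem:arc}, the parts of the arc from $q$ to $s$ and from $q$ to $a$ lie in $B(q,H)$. By Lemma~\ref{lem:tangent}(i), they lie in the double cone of half-angle $\beta$ around the tangent line at $q$. They leave $q$ in opposite directions, so they lie in opposite halves of the cone. The triangle $sqa$ is isosceles with apex angle at least $180^\circ-2\beta$, and the remaining claims follow.

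(iii) Let $o$ be the reflection of $z$ in the line $sp$. The segment $oz$ is the intersection of $F_p$ with the bisector of $s$ and $p$. Its length is $2R\cos\beta$.

Let $J$ be the part of the arc between $s$ and $p$. By Lemma~\ref{lem:arc}, $J\subset B(p,|p-s|)\subset F_p$. So an interior point of $J$ lies on $oz$. No point of $oz$ projects to $s$ or to $p$, since it is equidistant from the two. By continuity, $\pi$ maps all of $oz$ into the interior of $J$.

Now apply Lemma~\ref{lem:arc} to the segment $os\subset F_p$. The resulting path lies in $B(o,R)$. It avoids $p$, because $|o-p|=R$. Hence it covers the part of $J$ between $\pi(o)$ and $s$. The same argument applies to the segment $op$, so $J\subset B(o,R)$. Since $\pi(z)\in J$,
\[
d(z,\Gamma)\ge|z-o|-R=\kappa R .\qedhere
\]
\end{proof}

\subsection{Pivots}\label{app:pivot}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
We begin by observing that
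\begin{equation}\label{eq:notin}
t\notin F_p\qquad\text{for every point $p$ of the branch.}
\end{equation}
Otherwise the segment $st$ would lie in $F_p$ and miss $\ax(\Gamma)$. Both $s$ and $t$ are nearest samples of the origin. By Lemma~\ref{lem:arc}, the projection of the origin would lie on an arc with endpoints $s$ and $t$. But $s$ and $t$ are not adjacent.

\medskip\noindent\emph{Existence.}
Let $q$ be the last point of the branch, let $a$ be the other endpoint of its arc, and put $H=|q-s|$. In this part $\chi$ denotes the polar angle of $q-s$. Thus $-\beta\le\chi\le90^\circ+\tau+\beta<90^\circ+\alpha$.

For $0\le\alpha'\le\alpha$, consider the open disc with centre $(0,\tan\alpha')$ that has $s$ on its boundary. By \eqref{eq:config} it does not contain $a$. By Lemma~\ref{lem:branch}(ii), the vector $a-s$ has length $2H\cos\delta$ and polar angle $\chi\pm\delta$, where $0\le\delta\le\beta$. Therefore
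\begin{equation}\label{eq:H}
H\cos\alpha'\ \ge\ \frac{\cos(\chi\pm\delta-\alpha')}{\cos\delta}\ \ge\ \cos(\chi-\alpha')-|\sin(\chi-\alpha')|\tan\beta .
\end{equation}

Suppose $\chi\le\alpha$. If $\chi\ge0$, take $\alpha'=\chi$ to get $H\cos\chi\ge1$. If $\chi<0$, take $\alpha'=0$ to get $H\ge\cos\theta/\cos\beta$, and hence $H\cos\chi\ge\cos\theta$. In both cases $H\cos\chi>0.9$, so
\[
|q-t|^2=H^2+4-4H\cos\chi<H^2+0.4<H^2/\eps^2 .
\]
This contradicts \eqref{eq:notin}.

Thus $0<\chi-\alpha<90^\circ$. For $\alpha'=\alpha$, the right side of \eqref{eq:H} equals $\cos(\chi-\alpha+\beta)/\cos\beta$. Dividing by $\eps\cos\alpha$, we find that $R\ge L\sin\omega$ at the point $q$.

As $p$ tends to $s$ along the branch, $R$ tends to $0$, while $\sin\omega$ tends to $\sin(\alpha-\tau-\beta)>0$. By the intermediate value theorem there is a pivot.

From now on $p$ is a pivot, and $\chi$ is the polar angle of $p-s$. Note that $\omega\ge\alpha-\tau-\theta>0$.

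\medskip\noindent\emph{(a)}
By \eqref{eq:notin}, $R<|p-t|\le\eps R+2$. Hence $R<2/0.56<3.58$.

Suppose $\varphi\le-41^\circ$. Since $\varphi\ge\tau\ge-90^\circ$,
\[
R=\frac{\tan\alpha\cos\varphi-\sin\varphi}{\sin\theta}\ge\frac{\sin41^\circ}{0.43}>1.525 .
\]
Moreover $|\chi|<36.4^\circ$, so $\cos\chi>0.804$. It follows that
\begin{align*}
R^2-|p-t|^2&=(1-\eps^2)R^2+4\eps R\cos\chi-4\\
&>0.806\cdot1.525^2+4\cdot0.439\cdot1.525\cdot0.804-4>0 .
\end{align*}
This contradicts \eqref{eq:notin}.

\medskip\noindent\emph{(b)}
By Lemma~\ref{lem:branch}(iii), $\kappa^2R^2\le|z-t|^2=R^2-4(R\cos\varphi-1)$. Now use $1-\kappa^2<0.096$.

\medskip\noindent\emph{(c)}
The pivot equation reads $\sin\omega=R\sin\theta\cos(\omega+\varphi)$. Expanding the cosine gives the formula for $\cot\omega$. By (a) and (b) we have $0<R\cos\varphi<1.31$ and $\tan\varphi>-0.87$. Hence
\[
\cot\omega>\frac1{1.31\cdot0.43}-0.87>0.9 .
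\]

\medskip\noindent\emph{(d)}
Apply Lemma~\ref{lem:tangent}(ii) to the disc $F_p$, with $y=s$ and with the normal $n$ of polar angle $180^\circ+\tau$. Then $\psi=\chi-90^\circ-\tau=\beta-\sigma$, where $\sigma=\tau+\theta-\varphi\in[0,\theta]$. We obtain an empty disc of radius $Rf(\psi)$, where
\[
f(\psi)=\eps\sin\psi+\sqrt{1-\eps^2\cos^2\psi}.
\]
We have $f(\beta)=2\sin^2\beta+\cos\theta=1$ and
\[
(\log f)'(\psi)=\frac{\eps\cos\psi}{\sqrt{1-\eps^2\cos^2\psi}}<0.5 .
\]
So $f(\psi)\ge e^{-0.5\sigma}$.

On the other hand, $\omega-\sigma=\alpha-\tau-\theta>0$. By (c), the cotangent exceeds $0.9$ on $[\omega-\sigma,\omega]$, so $\sin\omega\ge e^{0.9\sigma}\sin(\omega-\sigma)$. Therefore
\[
Rf(\psi)=L\sin\omega\,f(\psi)\ge L\sin(\alpha-\tau-\theta).
\]

\medskip\noindent\emph{(e)}
Apply Lemma~\ref{lem:tangent}(ii) with the opposite normal, whose polar angle is $\tau$. We obtain an empty disc of radius $r\ge(1-\eps^2)R$. It does not contain $t$, which means that $r\cos\tau\le1$. Hence $R\cos\tau\le1/(1-\eps^2)<1.25$.
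\end{proof}

\subsection{The correct edges}\label{app:include}

\begin{proof}[Proof of Proposition~\ref{prop:include}]
Let $q$ be the last point of a branch at $s$ on an arc from $s$ to $a$. Normalize so that $|q-s|=|q-a|=1$. The nearest samples of $q$ are $s$ and $a$, so $B(q,1)$ contains no other sample. It remains to show that no point $v\in B(q,1)$ has three nearest samples.

Let $u$ be a nearest sample of $v$. We claim that $u\in F_q$. Otherwise $d=|u-q|>1/\eps>2.27$. For $b\in\{s,a\}$ we have
\[
0\ge|u-v|^2-|b-v|^2=d^2-1-2\langle v-q,\,u-b\rangle\ge d^2-1-2|u-b| .
\]
Since $|u-b|\le d+1$, this implies $d\le3$. By Lemma~\ref{lem:tangent}(i), the angle between $u-q$ and the tangent line at $q$ is then at most $\arcsin0.66<42^\circ$.

By Lemma~\ref{lem:branch}(ii), we can choose $b$ so that $\angle uqb<42^\circ+\beta<60^\circ$. Then $|u-b|^2\le d^2-d+1$, and we obtain
\[
(d^2-1)^2\le4(d^2-d+1),\qquad\text{that is,}\qquad d^4-6d^2+4d-3\le0 .
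\]
This polynomial is positive at $2.27$ and increasing from there on. The contradiction proves the claim.

So for every nearest sample $u$ of $v$, the segment $vu$ lies in $F_q$. By Lemma~\ref{lem:arc}, either $\pi(v)$ is the only nearest sample of $v$, or all nearest samples of $v$ are endpoints of the arc that contains $\pi(v)$. In both cases there are at most two, so $v\notin V$.
\end{proof}

\end{document}
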